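\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\tr}{^{\intercal}}

\title{Sharp Efficacy Boundaries for Interim Analysis in Sequential Multiple Assignment Randomized Trials with Survival Outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sequential multiple assignment randomized trial with a survival outcome can be monitored by comparing its embedded treatment regimes with a weighted log-rank chi-square statistic at each analysis. Wang, Cheng and Wahed described the joint null law of these statistics as a multivariate chi-square law with unknown correlations between analyses. We find the least favorable law that can occur, for any number of stages and analyses. It depends only on the shape of the design and the fractions of deaths observed, and it is attained exactly. This gives a necessary and sufficient condition for boundaries fixed in advance to control the asymptotic type I error. The usual boundaries, which assume independent increments and proportional information, fail this condition. Their worst-case error is 5.3\% to 5.5\% at nominal level 5\% in standard two-look designs, and it can tend to one as looks are added. The proof rests on a comparison inequality for chi-square sequences, which also justifies simple boundaries when information matrices are not proportional. Finally, we show that the seven-degree-of-freedom calibration proposed for the eight-regime design is not asymptotically correct.
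\end{abstract}

\section{Introduction}

Chronic diseases are treated in stages, and the choice at each stage depends on how the patient has fared so far. A dynamic treatment regime (DTR) is a rule for making these choices. A sequential multiple assignment randomized trial (SMART) randomizes patients again at successive decision points, so that several embedded DTRs can be compared in one study \citep{Murphy2005}. For a survival outcome, the comparison uses inverse probability weighted log-rank statistics \citep{Guo2005,Li2014,TD2024}. Such trials are long, which makes it valuable to stop early for efficacy.

In a single-stage trial, the log-rank statistic has asymptotically independent increments, and its variance is proportional to the number of deaths \citep{Tsiatis1982}. The boundaries of \citet{Pocock1977} and \citet{OBF1979} can therefore be written into the protocol. \citet{JT1991} gave the corresponding calculation for chi-square tests, whose joint law is that of a standardized squared Bessel process. We call this law \emph{canonical}. When increments are dependent, one can estimate the covariances during the trial and spend the error look by look \citep{SludWei1982,LD1983,Lachin2003,MaoKim2026}. One can also recombine the statistics to restore independence \citep{VanLancker2022,TD2025}. These methods do not say which boundaries can safely be fixed in advance for the original statistics.

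Interim monitoring of SMARTs was developed for continuous outcomes by \citet{Wu2021} and \citet{Manschot2023}, and for survival outcomes in two-stage designs by \citet{Wang2025}. Theorem 1 of the last paper represents the statistics at the $M$ analyses as squared lengths of jointly normal vectors in $\R^\nu$. It identifies the diagonal blocks of their covariance matrix $\Psi$, and leaves the other blocks to be estimated. Those blocks involve follow-up that has not yet occurred when the first boundary is needed. To obtain Pocock and O'Brien--Fleming (OBF) boundaries, the authors adopt independent increments and proportional covariance matrices as working assumptions. They also report that the boundaries were stable across the null scenarios they tried.

In this paper we determine the exact worst case. Consider a SMART with any number of stages and $J$ initial treatments, and let $f_m$ be the fraction of the final number of deaths observed at analysis $m$. We prove that the largest asymptotic type I error of boundaries $b=(b_1,\dots,b_M)$, over all null distributions, is
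\begin{equation}\label{eq:star}
\alpha^*(b)=1-\pr\left\{\frac{|B(f_m)|^2}{f_m}+\chi_m^2\le b_m,\quad m=1,\dots,M\right\}.
\end{equation}
Here $B$ is a standard Brownian motion in $\R^{J-1}$. The variables $\chi^2_1,\dots,\chi^2_M$ are chi-square with $\nu-J+1$ degrees of freedom, independent of each other and of $B$. The null hypothesis is only that the DTRs have equal survival curves, so treatment may still affect response and its association with survival.

The main step is a comparison inequality. Passing the normal vector at any look through a noisy linear map, which may treat different directions differently, can only increase the crossing probability. \citet{Royen2014,Royen2015} proved monotonicity when correlations are multiplied by a common scalar. That result bounds the error by its value for independent looks, and we show that this bound is not attained. To treat directions separately, we combine the Ornstein--Uhlenbeck interpolation used by \citet{Pitt1977} and \citet{Harge1999} with a geometric inequality of \citet{FJP1972}.

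Section~\ref{sec2} introduces the design and notation. Section~\ref{sec3} states and proves the main theorem and then examines two other statistics. Section~\ref{sec4} gives numerical boundaries, and Section~\ref{sec5} discusses the scope of the results.

\section{SMART Setting and Notation}\label{sec2}

\subsection{Setting}

We describe a SMART by a finite tree of randomization nodes. Node $v$ has a finite set $\cA_v$ of at least two options, assigned with known probabilities $p_v(a)>0$. The root $o$ is the initial randomization, among $J$ options. Every other node follows one particular option at its parent. Nodes that follow the same option correspond to mutually exclusive intermediate outcomes, such as response and nonresponse. A vector $d\in\prod_v\cA_v$ defines an embedded DTR, and we identify vectors that differ only at nodes they cannot reach. Put
\[
\nu=\sum_v(|\cA_v|-1).
\]
\citet{Wang2025} study two designs with $J=2$ and two options at each node. In SMART1 both responders and nonresponders are randomized again, giving eight DTRs and $\nu=5$. In SMART2 only responders are, giving four DTRs and $\nu=3$.

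\subsection{Observed Data}

For each $d$, a patient has a potential survival time $T(d)>0$ and potential times $S_v(d)$ of reaching the nodes, measured from entry. Here $S_o=0$, and $S_v=\infty$ if $v$ is not reached. The nodes reached form a path from the root, along which $S_v$ is nondecreasing and smaller than $T$. A treatment has no effect before it is given: changing $d_v$ does not change $S_v(d)$, and it does not change $T(d)$ when $S_v(d)=\infty$.

We may suppose that independent assignments $A_v\sim p_v$ are drawn in advance for all nodes, and write $T=T(A)$ and $S_v=S_v(A)$. Let $E\ge0$ be the calendar time of entry and $V$ the time from entry to dropout. The potential outcomes, the vector $A$ and the pair $(E,V)$ are mutually independent. Patients $i=1,\dots,n$ are independent and identically distributed. At calendar time $t$, a patient's history has been observed up to death or up to
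\[
C(t)=\min(V,t-E),
\]
whichever comes first. Patients with $C(t)<0$ contribute nothing. The null hypothesis is
\[
H_0:\quad T(d)\text{ has the same distribution function $F$ for every }d.
\]
We assume that $F$ is continuous and that $F(t^*)<1$ for some $t^*$ beyond the last analysis. Write $\Lambda=-\log(1-F)$.

\subsection{Inverse Probability Weights}

The time-dependent weight of \citet{Guo2005} for DTR $d$ is
\[
W_d(s)=\prod_{v:\,S_v\le s}\frac{I(A_v=d_v)}{p_v(d_v)}.
\]
For each node choose $e_v:\cA_v\to\R^{|\cA_v|-1}$ such that $e_v(A_v)$ has mean zero and identity covariance. Stack the vectors $X_v(s)=e_v(A_v)I(S_v\le s)$, root first, to form $X(s)\in\R^\nu$.

\begin{lemma}\label{lem:weights}
There are constants $\kappa_d\in\R^\nu$, whose differences span $\R^\nu$, such that $W_d(s)=1+\kappa_d\tr X(s)$. Under $H_0$, the vector $A$ is independent of $T$, and
\[
\E\{X(s)I(T\ge s)\}=0,\qquad \E\{X(T)k(T)\}=0
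\]
for all $s$ and all bounded measurable $k$.
\end{lemma}

\begin{proof}
Telescoping along the patient's path gives
\[
W_d(s)-1=\sum_v I(S_v\le s)\,w_{d,v}\left\{\frac{I(A_v=d_v)}{p_v(d_v)}-1\right\},
\]
where $w_{d,v}$ is the product of the factors at the ancestors of $v$. It is nonrandom, since reaching $v$ determines the assignments at those ancestors. The expression in braces equals $e_v(d_v)\tr e_v(A_v)$, so $\kappa_d$ has blocks $w_{d,v}e_v(d_v)$. If $d$ is drawn with the law of $A$, then $\kappa_d$ has mean zero and a block diagonal covariance matrix with positive definite blocks $\E(w_{d,v}^2)I$. Hence the differences span $\R^\nu$.

Under $H_0$ the law of $T$ given $A=d$ is $F$, so $A$ and $T$ are independent and $\E\{e_v(A_v)k(T)\}=0$. The variables $I(S_v>s,T\ge s)$ and $k(T)I(S_v=\infty)$ do not depend on $A_v$, so they too are orthogonal to $e_v(A_v)$. Subtraction gives the two identities.
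\end{proof}

For two stages, $\nu$ is the familiar number of degrees of freedom of the global test \citep{Zhong2019,TD2024}.

\subsection{Event and At-risk Processes}

At calendar time $t$ and follow-up time $s\ge0$, let
\[
N_i(s,t)=I\{T_i\le s\wedge C_i(t)\},\qquad Y_i(s,t)=I\{s\le T_i\wedge C_i(t)\},
\]
and let $d\cM_i=dN_i-Y_i\,d\Lambda$. Integrals are over follow-up time. Define
\[
y(s,t)=\E Y_i(s,t),\qquad q(t)=\pr\{T\le C(t)\},\qquad \phi_i(t)=\int X_i(s)\,d\cM_i(s,t).
\]
By Lemma~\ref{lem:weights}, under $H_0$ we have $\E\phi(t)=0$, $\E(W_dY)=y$ and $\E\int kW_d\,d\cM=0$ for every bounded nonrandom $k$. However, $\phi(t)$ need not be a martingale, because reaching a node may be prognostic.

\section{Interim Monitoring in SMART}\label{sec3}

\subsection{Weighted Log-rank Test Statistics}

Each DTR is compared with a pooled weight $\widetilde W_d=1+\tilde\kappa_d\tr X$. The log-rank (LR) statistic of \citet{Wang2025} uses $\widetilde W_d=(W_d+W_{d_0})/2$ for a reference DTR $d_0$. The statistic of \citet{TD2024}, abbreviated TD, uses the average of all the weights. Let $\bar Y_d=\sum_iW_{d,i}Y_i$ and $\widetilde Y_d=\sum_i\widetilde W_{d,i}Y_i$. The ratio $\pi_d=\bar Y_d/\widetilde Y_d$, set to one when $\widetilde Y_d=0$, is bounded by a constant. Define
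\[
Z_{d,i}(t)=\int(W_{d,i}-\pi_d\widetilde W_{d,i})(dN_i-Y_i\,d\widehat\Lambda),\qquad Z_d(t)=\sum_iZ_{d,i}(t).
\]
Here $\widehat\Lambda$ is the pooled Nelson--Aalen estimator at time $t$, either unweighted or weighted by the average of all the $W_d$. The sum $Z_d$ is unchanged if $\widehat\Lambda$ is replaced by $\Lambda$, because $\sum_i(W_{d,i}-\pi_d\widetilde W_{d,i})Y_i=0$.

Let $Z=(Z_d)_d$ and $Z_i=(Z_{d,i})_d$. The matrix $\Theta$ with rows $(\kappa_d-\tilde\kappa_d)\tr$ has rank $\nu$ by Lemma~\ref{lem:weights}. Fix a matrix $\Gamma$ with $\nu$ rows such that $\Gamma\Theta$ is invertible, and put
\begin{equation}\label{eq:stat}
\cT(t)=\{\Gamma Z(t)\}\tr\Big\{\sum_i\Gamma Z_i(t)Z_i(t)\tr\Gamma\tr\Big\}^{-1}\Gamma Z(t).
\end{equation}
For TD, we have
\[
W_{d,i}-\pi_d\widetilde W_{d,i}=(\kappa_d-\tilde\kappa_d)\tr\Big(X_i-\widetilde W_{d,i}\sum_kX_kY_k/\widetilde Y_d\Big),
\]
and the last factor does not depend on $d$. Every $Z_i$ therefore lies in the column space of $\Theta$, and \eqref{eq:stat} is the usual TD statistic with a generalized inverse. For LR in SMART2, \eqref{eq:stat} is the statistic of \citet{Wang2025}. For LR in SMART1, it uses five contrasts in place of seven, for a reason given in Section~\ref{sec:alt}.

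\subsection{Interim Monitoring Procedure}

Analyses take place at possibly random times $\hat t_m$, and the trial stops at the first $m$ with $\cT(\hat t_m)>b_m$, where $0<b_m<\infty$. We assume that $\hat t_m\to t_m$ in probability, with $0=t_0<t_1<\dots<t_M<t^*$. Put
\[
\Sigma_{mm'}=\E\{\phi(t_m)\phi(t_{m'})\tr\},\qquad f_m=q(t_m)/q(t_M),
\]
and assume that each $\Sigma_{mm}$ is nonsingular. The usual event-driven schedule is included: if $q$ is strictly increasing at $t_m$, then $\hat t_m$ may be the time of death number $\lceil nq(t_m)\rceil$. In that case $f_m$ is the planned fraction of deaths. A \emph{null law} is a distribution of the potential outcomes and $(E,V)$ that satisfies $H_0$ and the assumptions made so far.

\begin{theorem}\label{thm:main}
Under every null law, $(\cT(\hat t_m))_{m\le M}$ converges in distribution to $(G_m\tr\Sigma_{mm}^{-1}G_m)_{m\le M}$, where the $G_m$ are jointly normal with mean zero and covariances $\Sigma_{mm'}$. Let $\alpha(b)$ be the limiting probability of rejection, and define $\alpha^*(b)$ by \eqref{eq:star}.
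\begin{enumerate}
\item[(i)] For every null law and every $b$, $\alpha(b)\le\alpha^*(b)$.
\item[(ii)] For every design and all fractions $0<f_1<\dots<f_M=1$, there is a null law with these fractions under which $\alpha(b)=\alpha^*(b)$ for all $b$.
\item[(iii)] Fix $F$, the law of $(E,V)$ and the times $t_m$, and suppose that $\pr\{t_{m-1}<T\le C(t_m)\}>0$ for every $m$. Then the supremum of $\alpha(b)$ over null laws with these features is $\alpha^*(b)$. This remains true if $(G_m)$ is required to have independent increments.
\end{enumerate}
\end{theorem}

Thus boundaries chosen from the design and the event fractions have asymptotic level at most $\alpha$ under every null law if and only if $\alpha^*(b)\le\alpha$. The condition in (iii) holds when accrual begins at time zero, follow-up is not capped and $F$ is strictly increasing. In that common situation, even exact knowledge of accrual, dropout and survival permits no lower boundaries.

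Let $\alpha^{\rm can}(b)$ be the crossing probability under the canonical law, that is, for the sequence $|B_\nu(f_m)|^2/f_m$ with $B_\nu$ a standard Brownian motion in $\R^\nu$. Let $F_\nu$ be the chi-square distribution function with $\nu$ degrees of freedom.

\begin{corollary}\label{cor:can}
Suppose that the design has more than one node, that $M\ge2$ and that the $f_m$ are strictly increasing. Then
\[
\alpha^{\rm can}(b)<\alpha^*(b)<1-\prod_mF_\nu(b_m).
\]
If $f_m=m/M$ and the boundaries $b_m=b_M(M/m)^{1/2}$ satisfy $\alpha^{\rm can}(b)=\alpha\in(0,1)$, then $\alpha^*(b)\to1$ as $M\to\infty$.
\end{corollary}

\begin{proof}
We use Theorem 1 of \citet{Royen2015}, in the following form. Suppose that standard normal vectors $R_m$ are jointly normal with $\cov(R_m,R_{m'})=r_{mm'}I$, where $(r_{mm'})$ is nonsingular and has positive entries. Then $\pr(|R_m|^2\le x_m\text{ for all }m)>\prod_m\pr(|R_m|^2\le x_m)$ for all positive $x_m$. For the first inequality, apply this conditionally on the first $J-1$ coordinates of $B_\nu$. For the second, apply it conditionally on the $\chi_m^2$ in \eqref{eq:star}.

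For the last claim, $\sup_{0<f\le1}|B_\nu(f)|^2/f^{1/2}$ is finite almost surely. Hence $b_M\le c$ for a constant $c$ that does not depend on $M$. At least $M/2$ of the boundaries are then below $2c$, so $1-\alpha^*(b)\le F_{\nu-J+1}(2c)^{M/2}\to0$.
\end{proof}

We prove Theorem~\ref{thm:main} in the next three subsections.

\subsection{The Limiting Covariance Matrix}

Empirical process methods for staggered entry go back to \citet{Bilias1997}, and pointwise linearizations of $Z$ appear in \citet{TD2024} and \citet{Wang2025}. We need a version that is uniform in calendar time and does not truncate the end of follow-up.

\begin{lemma}\label{lem:lin}
Under $H_0$, uniformly in $t\le t^*$,
\[
n^{-1/2}\Big|Z(t)-\Theta\sum_i\phi_i(t)\Big|=o_p(1),\qquad n^{-1}\sum_i|Z_i(t)-\Theta\phi_i(t)|^2=o_p(1).
\]
\end{lemma}

\begin{proof}
Fix $d$, omit it from the notation, and let $c$ denote constants. The functions $WY$, $\int_0^sW\,d\cM$ and $\phi$, indexed by $(s,t)\in[0,t^*]^2$, form bounded Donsker classes. Indeed, they are built from bounded monotone one-parameter families by finitely many sums, products and minima \citep[Sections 2.6 and 2.10]{VW1996}. For the integrals, note that
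\[
m\{s\wedge C(t)\}=\min\{m(s\wedge V),m(t-E)\}
\]
for every nondecreasing process $m$. The same applies with $\widetilde W$ in place of $W$.

Put $d\widetilde\cM=\sum_i\widetilde W_i\,d\cM_i$. The remainder in the first claim is $-\int(\pi-1)\,d\widetilde\cM$. Fix $\epsilon>0$. Since $y$ is nonincreasing in $s$, the range of integration splits into an initial interval where $y\ge\epsilon$ and a tail where $y<\epsilon$.

On the initial interval, $\pi-1$ tends to zero uniformly in $(s,t)$. With probability tending to one, its total variation in $s$ is bounded by a constant depending on $\epsilon$. Consider the functions $\int k\widetilde W\,d\cM$, where $k$ is bounded in supremum norm and in variation by that constant. They lie in a multiple of the closed symmetric convex hull of a Donsker class. They have mean zero and $L^2$ norm at most $c\sup|k|$. By asymptotic equicontinuity, this part of the remainder is $o_p(n^{1/2})$ uniformly in $t$.

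Let $\Delta$ be the supremum of $|\bar Y-\widetilde Y|+|\widetilde Y-ny|$ over all tails. Let $\Delta'$ be the largest absolute increment of $\widetilde\cM$ over a subinterval of a tail. The summands involved have mean zero and $L^2$ norm at most $c\epsilon^{1/2}$. Hence $(\Delta+\Delta')/n^{1/2}$ tends to zero in probability as $n\to\infty$ and then $\epsilon\to0$.

Put $\omega=\Delta/(\Delta+ny)$, with $0/0=1$. On the tail, $\omega$ is nondecreasing in $s$, and
\[
0\le\omega\le1,\qquad \omega\widetilde Y\le\Delta,\qquad |\pi-1|\le c\omega.
\]
The last bound follows from $\widetilde Y\ge ny/2$ when $ny\ge2\Delta$, and from the boundedness of $\pi$ otherwise. The total variation measure of $\widetilde\cM$ is at most $d\widetilde\cM+2\widetilde Y\,d\Lambda$. Therefore
\[
\left|\int_{\rm tail}(\pi-1)\,d\widetilde\cM\right|\le c\int_{\rm tail}\omega\,d\widetilde\cM+2c\int_{\rm tail}\omega\widetilde Y\,d\Lambda\le c\Delta'+2c\Delta\Lambda(t^*),
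\]
which proves the first claim.

For the second, $\widehat\Lambda\to\Lambda$ uniformly on the initial intervals. The functions $(W_i-\widetilde W_i)Y_i$ have uniformly bounded variation. Hence $Z_i-\Theta\phi_i\to0$ uniformly over patients whose observation ends in the initial interval. With probability tending to one, at most $2\epsilon n$ other patients have entered at any $t$. Rank them by decreasing observation time, placing a death after any censorings tied with it. Deaths are untied, and the weights in $\widehat\Lambda$ are bounded above and away from zero. The patient of rank $r$ thus has
\[
|Z_i|\le c\Big(1+\sum_{k=r}^nk^{-1}\Big)\le c\{2+\log(n/r)\}.
\]
As $\phi_i$ is bounded, these patients contribute at most $cn^{-1}\sum_{r\le2\epsilon n}\{2+\log(n/r)\}^2$. This tends to zero with $\epsilon$, uniformly in $n$.
\end{proof}

The map $t\mapsto\phi(t)$ is continuous in $L^2$, because $F$ is continuous and $T$ is independent of $E$. Lemma~\ref{lem:lin} and the Donsker property now give, jointly in $m$ and $m'$,
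\begin{equation}\label{eq:conv}
n^{-1/2}Z(\hat t_m)\Rightarrow\Theta G_m,\qquad
n^{-1}\sum_iZ_i(\hat t_m)Z_i(\hat t_{m'})\tr\to_p\Theta\Sigma_{mm'}\Theta\tr.
\end{equation}
This proves the convergence asserted in Theorem~\ref{thm:main}. Rejection probabilities converge as well, since each limiting statistic has a continuous distribution.

One block of $\Sigma_{mm'}$ is the same for all null laws with a given function $q$. The root block of $\phi(t)$ is $e_o(A_o)\int d\cM(s,t)$, and $A_o$ is independent of $(T,E,V)$ by Lemma~\ref{lem:weights}. The process $I(T\le s)-\Lambda(T\wedge s)$ is a martingale in its own filtration and is independent of $(E,V)$. It follows that
\begin{equation}\label{eq:root}
\text{the root block of }\Sigma_{mm'}\text{ is }\ q(t_m\wedge t_{m'})I_{J-1}.
\end{equation}

The other blocks need not have independent increments. For $t<t'$, only patients alive at $C(t)$ contribute to $\phi(t')-\phi(t)$, so
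\begin{equation}\label{eq:incr}
\cov\{\phi(t),\phi(t')-\phi(t)\}=-\E\left[\int_0^{C(t)}X\,d\Lambda\left\{\int_{C(t)}^{C(t')}X\,d\cM(s,t')\right\}\tr\right].
\end{equation}
Consider the SMART1 null scenario of \citet{Wang2025}. All stage durations are exponential with a common rate $\theta$, and 90\% of patients reach stage two. The overall hazard is $\theta(0.1+0.9\theta s)/(1+0.9\theta s)$, which is below the hazard $\theta$ of a patient already in stage two. The four second-stage diagonal entries of \eqref{eq:incr} are therefore strictly negative whenever $\pr\{0<C(t)<C(t')\}>0$.

\subsection{A Comparison Inequality}

Let $Q=(Q_1,\dots,Q_M)$ be jointly normal with each $Q_m\sim N(0,I_\nu)$, and put
\[
\cP(Q)=\pr(|Q_m|^2\le b_m\text{ for all }m).
\]
For a matrix $K$ of operator norm at most one, called a contraction, write
\[
K\star x=Kx+(I-KK\tr)^{1/2}\zeta,
\]
where $\zeta$ is a fresh independent standard normal vector at each use. This operation preserves the law $N(0,I_\nu)$.

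\begin{theorem}\label{thm:comp}
\begin{enumerate}
\item[(a)] For any contractions $K_1,\dots,K_M$,
\[
\cP(K_1\star Q_1,\dots,K_M\star Q_M)\le\cP(Q).
\]
\item[(b)] Suppose that $Q_{m+1}=K_m\star Q_m$, and that the singular values of $K_m$ lie in $[\rho_m^-,\rho_m^+]\subset[0,1]$. Let $Q^-$ and $Q^+$ be the chains obtained by replacing each $K_m$ by $\rho_m^-I$ and by $\rho_m^+I$, respectively. Then
\[
\cP(Q^-)\le\cP(Q)\le\cP(Q^+).
\]
\end{enumerate}
\end{theorem}

The matrices in (b) need not commute. The chains $Q^\pm$ are canonical, with successive information ratios $(\rho_m^\pm)^2$.

We use two published results. First, marginals of log-concave functions are log-concave \citep{Prekopa1973}. Second, let $\sigma$ be the uniform measure on a sphere centered at the origin. If $\mathcal K$ is closed, convex and symmetric about the origin, and $K$ is a contraction, then $\sigma(K\mathcal K)\le\sigma(\mathcal K)$ \citep{FJP1972}.

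\begin{lemma}\label{lem:key}
Let $h:\R^\nu\to[0,1]$ be even and log-concave. Let $g(x)=\psi(|x|^2)$, where $\psi:[0,\infty)\to[0,1]$ is nonincreasing and has bounded support. For $\xi\sim N(0,I_\nu)$ and any contraction $K$,
\[
\E\{h(\xi)g(K\star\xi)\}\le\E\{h(\xi)g(\xi)\}.
\]
\end{lemma}

\begin{proof}
By approximation we may take $\psi$ smooth. By polar decomposition and the rotation invariance of $g$, we may take $K$ symmetric and positive semidefinite. By continuity in $K$, we may then assume that $K=e^{-D}$ with $D$ symmetric and positive definite.

Let $\gamma$ be the standard normal measure, and put $h_u(x)=\E h(e^{-uD}\star x)$. For $u>0$, this function is smooth, even and log-concave, and $h_u\to h$ in $L^2(\gamma)$ as $u\to0$. Since $K$ is symmetric, the pair $(\xi,K\star\xi)$ is exchangeable. The left side of the claimed inequality is thus $\int gh_1\,d\gamma$.

The Ornstein--Uhlenbeck equation $\partial_uh_u=\operatorname{tr}(D\nabla^2h_u)-\langle Dx,\nabla h_u\rangle$ and integration by parts give
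\begin{equation}\label{eq:ou}
\frac{d}{du}\int gh_u\,d\gamma=-\int\langle D\nabla g,\nabla h_u\rangle\,d\gamma=-2\int\psi'(|x|^2)\langle Dx,\nabla h_u(x)\rangle\,d\gamma.
\end{equation}
Apply the inequality of Fefferman, Jodeit and Perlman to the level sets $\{h_u\ge\lambda\}$ and the contraction $e^{-\delta D}$, where $\delta>0$. Integration over $\lambda$ shows that, on every centered sphere,
\[
\int h_u(e^{\delta D}x)\,d\sigma(x)\le\int h_u(x)\,d\sigma(x).
\]
Differentiating at $\delta=0$ gives $\int\langle Dx,\nabla h_u\rangle\,d\sigma\le0$. Since $\psi'\le0$, integration in polar coordinates shows that \eqref{eq:ou} is nonpositive. Hence $\int gh_1\,d\gamma\le\int gh\,d\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
(a) It suffices to replace one $Q_m$ at a time. The other vectors are linear functions of $Q_m$ and an independent standard normal vector. Therefore
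\[
h(x)=\pr(|Q_k|^2\le b_k\text{ for all }k\ne m\mid Q_m=x)
\]
is even and, by Pr\'ekopa's theorem, log-concave. Apply Lemma~\ref{lem:key} with $g(x)=I(|x|^2\le b_m)$.

(b) Replace the matrices one at a time, from last to first. When we come to step $m$, all later matrices are scalar. Let $K$ be the matrix at step $m$, and put
\[
h(x)=\pr(|Q_k|^2\le b_k,\ k\le m\mid Q_{m+1}=x),\qquad
g(x)=\pr(|Q_k|^2\le b_k,\ k>m\mid Q_{m+1}=x).
\]
Both functions are even and log-concave. Moreover, $g$ has bounded support and is rotation invariant, so it is nonincreasing in $|x|$. By the Markov property, $\cP(Q)=\E\{h(\xi)g(\xi)\}$.

For a contraction $K'$, the vector $K'\star(K\star x)$ has the law of $(K'K)\star x$. Replacing $K$ by $K'K$ thus changes $\cP$ to $\E\{h(\xi)g(K'\star\xi)\}$, which is no larger by Lemma~\ref{lem:key}. For the lower bound, take $K=K_m$ and $K'=\rho_m^-K_m^{-1}$, or $K'=0$ if $\rho_m^-=0$. For the upper bound, take $K=\rho_m^+I$ and $K'=K_m/\rho_m^+$; if $\rho_m^+=0$ there is nothing to replace.
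\end{proof}

\subsection{The Least Favorable Null Law}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $L_m$ be the lower triangular Cholesky factor of $\Sigma_{mm}$, and put $Q_m=L_m^{-1}G_m$, so that $\alpha(b)=1-\cP(Q)$. By \eqref{eq:root}, the first $J-1$ coordinates of the vectors $Q_m$ are jointly distributed as $B(f_m)/f_m^{1/2}$. Apply Theorem~\ref{thm:comp}(a) with every $K_m$ equal to the projection onto those coordinates. This keeps them and replaces all other coordinates by independent standard normal variables. The resulting acceptance probability is $1-\alpha^*(b)$.
\end{proof}

In both constructions below, survival does not depend on treatment, so $H_0$ holds. A patient either reaches no node beyond the root or passes through all later randomizations at a single time $S$. In the latter case, after each assignment the next node is chosen uniformly and independently among those that follow it. Every node is then reached with positive probability. With more than two stages, the randomizations could be separated by short delays, at an arbitrarily small change in the covariances.

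In these constructions the blocks of $\phi$ at distinct nodes are uncorrelated at all pairs of looks. If neither node is an ancestor of the other, they are never both reached. Otherwise, the factor $e_v(A_v)$ at the later node has mean zero and is independent of all other factors. Within a node, each covariance is a multiple of the identity.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $T$ be unit exponential and $V=2$, and fix $c\in(1,2)$. Patients enter in $M$ cohorts, with cohort $m$ entering at time $2(m-1)$ and having probability $w_m>0$. Put $t_m=2(m-1)+c$. At look $m$, cohort $m$ has $C=c$, earlier cohorts have $C=2$, and later cohorts have not entered. Hence
\[
q(t_m)=(1-e^{-2})\sum_{k<m}w_k+(1-e^{-c})w_m,
\]
and $q$ is strictly increasing at $t_m$. At $c=2$, the triangular system $q(t_m)\propto f_m$ has the positive solution $w_m=f_m-f_{m-1}$, with $f_0=0$. By continuity it has a positive solution for some $c<2$, which we normalize to sum to one.

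Only patients with $c<T<2$ are randomized again, and this happens at $S=T-1$. Take such a patient in cohort $m$ and a node $v\ne o$ on that patient's path. The block of $\phi(t_k)$ at $v$ is $e_v(A_v)$ multiplied by
\[
0\quad(k<m),\qquad -(c-S)\ne0\quad(k=m),\qquad 1-(T-S)=0\quad(k>m).
\]
Each patient therefore contributes to the non-root blocks at no more than one look. Those blocks of $G_1,\dots,G_M$ are nonsingular, independent across looks, and independent of the root blocks. The limit law is exactly the one in \eqref{eq:star}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let $T\sim F$ and take a small $\epsilon>0$. Independently of everything else, give a patient label $k\in\{1,\dots,M\}$ with probability $\epsilon^{M+1-k}$, and no label otherwise. A patient with label $k$ is randomized again at $S=t_{k-1}$, provided that $T>t_{k-1}$. No one else is randomized again.

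While the patient is at risk, $X$ is determined by variables independent of $T$. The martingale isometry gives, for $m\le m'$,
\[
\Sigma_{mm'}=\E[X(T)X(T)\tr I\{T\le C(t_m)\}]=\Sigma_{mm},
\]
so the increments are independent. At a node $v\ne o$, the block of $\Sigma_{mm}$ is a positive constant, depending only on $v$, times
\[
\sum_{k\le m}\epsilon^{M+1-k}\pr\{t_{k-1}<T\le C(t_m)\}\,I.
\]
Labels $k>m$ do not contribute, because $C(t_m)\le t_m$. By hypothesis the sum is of exact order $\epsilon^{M+1-m}$. The correlations between looks at $v$ are therefore $O(\epsilon^{1/2})$. As $\epsilon\to0$, the law of the limiting statistics converges to the one in \eqref{eq:star}, and $\alpha(b)\to\alpha^*(b)$.
\end{proof}

\subsection{Alternative Test Statistics}\label{sec:alt}

\emph{Orthogonalized statistics.} Let $G_{[m]}$ stack $G_1,\dots,G_m$, and suppose that its covariance matrix $\Omega_m$ is nonsingular. Let $\mu_{[m]}$ stack the first $m$ of a sequence of invertible $\nu\times\nu$ matrices that describe the drifts of interest. The matrix version of the construction of \citet{TD2025} is
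\[
G_m^\perp=\mu_{[m]}\tr\Omega_m^{-1}G_{[m]},\qquad \mathcal I_m=\mu_{[m]}\tr\Omega_m^{-1}\mu_{[m]}.
\]
Its sample version is available at look $m$ by \eqref{eq:conv}. Direct multiplication gives $\cov(G_m^\perp,G_{m'}^\perp)=\mathcal I_m$ for $m\le m'$, so the increments are independent. For $\nu>1$, this does not by itself give the canonical law, since the $\mathcal I_m$ need not be proportional.

Theorem~\ref{thm:comp}(b) removes this difficulty. The vectors $\mathcal I_m^{-1/2}G_m^\perp$ form a chain with $K_m=\mathcal I_{m+1}^{-1/2}\mathcal I_m^{1/2}$. Hence the boundaries of \citet{JT1991} are valid if the information ratio between looks $m$ and $m+1$ is taken to be the smallest eigenvalue of $\mathcal I_{m+1}^{-1}\mathcal I_m$. They are exact when the matrices are proportional. The same rule applies to any group sequential chi-square test with independent normal increments.

\medskip
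\emph{Seven contrasts in SMART1.} \citet{Wang2025} assign seven degrees of freedom to the LR statistic in SMART1. By \eqref{eq:conv}, its limiting covariance matrix has rank five, as does that of TD. The estimated $7\times7$ matrix can nevertheless be invertible, and Slutsky's theorem then does not apply. This resembles the singular Wald tests studied by \citet{DrtonXiao2016}. The next result shows that neither five nor seven degrees of freedom is correct in general for this version of the statistic.

\begin{proposition}\label{prop:seven}
In SMART1 with all randomization probabilities $1/2$, there is a null law with the following property. The estimated $7\times7$ covariance matrix of the LR contrasts is invertible with probability tending to one, and the resulting Wald statistic converges in distribution to a variable whose mean lies strictly between $5$ and $7$.
\end{proposition}

\begin{proof}
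Let $T$ be unit exponential regardless of treatment, with $E=0$ and $V=2$, and consider a look at time $2$. Then $y(s)=e^{-s}$ on $[0,2]$. Patients with $T\le1$ are responders, randomized again at time $0$. Patients with $T>2$ are nonresponders, randomized again at time $0$ with probability $\theta\in(0,1)$ and at time $1$ otherwise. The others do not reach stage two. Take $e_v=\pm1$.

Fix an initial treatment $j$, and let $X_R$ and $X_N$ be the coordinates of $X$ at its responder and nonresponder nodes. Its four DTRs are indexed by $k,l=\pm1$, with weights
\[
W_{jkl}=2I(A_o=j)+2kX_R+2lX_N.
\]
Let $Z_j^\circ=\sum_{k,l}klZ_{jkl}$, where the reference contrast is zero, and define $Z_{j,i}^\circ$ in the same way. An invertible linear map sends the seven contrasts to $Z_1^\circ$, $Z_2^\circ$ and five contrasts whose influence functions span the coordinates of $\phi$.

Put $Y_R=\sum_iX_{R,i}Y_i$ and $Y_N=\sum_iX_{N,i}Y_i$. Expand $\pi_d-1=(\bar Y_d-\bar Y_{d_0})/(\bar Y_d+\bar Y_{d_0})$ about $\bar Y_d=\bar Y_{d_0}=ny$. Since $\sum_{k,l} kl\,W_{jkl}=0$, we obtain
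\begin{equation}\label{eq:second}
\sum_{k,l}kl(W_{jkl,i}-\pi_{jkl}\widetilde W_{jkl,i})=-\frac{4(Y_RX_{N,i}+Y_NX_{R,i})}{ny}+r_i.
\end{equation}
The remainder $r_i$ consists of terms quadratic in the processes $n^{-1}\bar Y_d-y$, multiplied by weights, and a term that is uniformly $O_p(n^{-3/2})$. In $\sum_i\int r_i\,d\cM_i$, the quadratic terms give $n^{-2}$ times triple sums of products of three bounded centered factors. Each triple sum has second moment $O(n^3)$, since a product of six such factors has mean zero if some patient index occurs only once. Thus $\sum_i\int r_i\,d\cM_i=O_p(n^{-1/2})$.

Let $\beta=X_R(T)$, $\eta=X_N(0)$ and $\eta'=X_N(1)-X_N(0)$. Write $\G_n$ for $n^{-1/2}$ times a sum over patients, and put $x_n=\G_n\eta$ and $x_n'=\G_n\{\beta(e^T-1)\}$. Evaluating the integral of \eqref{eq:second} gives, uniformly in $i$,
\[
-Z_j^\circ/4=x_n\G_n\beta-x_n'\G_n\eta+o_p(1),\qquad
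-n^{1/2}Z_{j,i}^\circ/4=x_n\beta_i-x_n'\eta_i+o_p(1).
\]
In the second identity $\widehat\Lambda$ may be replaced by $\Lambda$. This is because $\widehat\Lambda$ is monotone and uniformly consistent, while $n^{-1/2}Y_R$ and $n^{-1/2}Y_N$ are asymptotically uniformly approximable by step functions.

The coordinates of $\phi$ at the two nodes are $\beta(1-T)$ and $-(2\eta+\eta')$. Let $\beta^\perp$ and $\eta^\perp$ be the residuals of $\beta$ and $\eta$ after $L^2$ projection on these coordinates. Both are nonzero. They are orthogonal to each other, to every coordinate of $\phi$, and to the residuals for the other initial treatment. The limiting Gram matrix of the seven rescaled contrasts is therefore almost surely nonsingular.

By the formula for a partitioned inverse, the Wald statistic converges to the sum of a chi-square variable with five degrees of freedom and one term $\tau^2$ for each $j$, where
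\[
\tau=\frac{\sigma_1U_1\zeta_2+\sigma_2U_2\zeta_1}{(\sigma_1^2U_1^2+\sigma_2^2U_2^2)^{1/2}},\qquad\sigma_1,\sigma_2>0.
\]
Here $(U_1,\zeta_1)$ and $(U_2,\zeta_2)$ are the standardized limits of $(x_n,\G_n\eta^\perp)$ and $(-x_n',\G_n\beta^\perp)$. They are independent bivariate normal pairs, with correlations $\rho_1$ and $\rho_2$, say. A direct calculation gives $\rho_1^2=(1-\theta)/(1+3\theta)$, whereas $\rho_2$ does not depend on $\theta$. Choose $\theta$ so that $\rho_1\ne\rho_2$.

Put $w=\sigma_1/(\sigma_1+\sigma_2)$. Integration in polar coordinates gives
\[
\E\frac{\sigma_1^2U_1^2}{\sigma_1^2U_1^2+\sigma_2^2U_2^2}=w,\qquad
\E\frac{U_1^2U_2^2}{\sigma_1^2U_1^2+\sigma_2^2U_2^2}=\frac1{(\sigma_1+\sigma_2)^2}.
\]
Conditioning on $(U_1,U_2)$, we conclude that
\begin{align*}
\E\tau^2&=\{w\rho_2+(1-w)\rho_1\}^2+w(1-\rho_2^2)+(1-w)(1-\rho_1^2)\\
&=1-w(1-w)(\rho_1-\rho_2)^2\in(0,1).\qedhere
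\end{align*}
\end{proof}

\section{Boundary Calculation}\label{sec4}

The probability \eqref{eq:star} involves no unknown parameters and can be computed at the design stage. For two looks there is a classical type of series \citep{Kibble1941,Jensen1970}. Put $a=\nu/2$, and let $j=J-1$ for the least favorable law and $j=\nu$ for the canonical law. The joint Laplace transform of half the two statistics is
\[
\{(1+u_1)(1+u_2)\}^{-a}\left\{1-\frac{f_1u_1u_2}{(1+u_1)(1+u_2)}\right\}^{-j/2}.
\]
Expanding the last factor and inverting gives the acceptance probability
\begin{equation}\label{eq:series}
F_\nu(b_1)F_\nu(b_2)+\sum_{k\ge1}\frac{(j/2)_k}{k!}f_1^k\,\ell_k(b_1/2)\ell_k(b_2/2),\qquad
\ell_k(x)=\frac{(k-1)!}{\Gamma(a+k)}x^ae^{-x}L_{k-1}^{(a)}(x).
\end{equation}
Here $(\cdot)_k$ is the rising factorial and $L_{k-1}^{(a)}$ is a Laguerre polynomial. Table~\ref{tab} gives values obtained from \eqref{eq:series}.

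\begin{table}[ht]
\centering
\caption{Boundaries $(b_1,b_2)$ for $\alpha=0.05$, with one interim analysis at half of the deaths. The OBF shape is $b_1=2^{1/2}b_2$, as in \citet{Wang2025}. Sharp boundaries solve $\alpha^*(b)=0.05$ and are rounded up.}\label{tab}
\medskip
\begin{tabular}{llccc}
\hline
Design & Shape & Canonical & Its worst-case error & Sharp\\
\hline
SMART1 & Pocock & (12.49, 12.49) & 5.5\% & (12.76, 12.76)\\
 & OBF & (15.93, 11.26) & 5.3\% & (16.11, 11.39)\\
SMART2 & Pocock & (9.04, 9.04) & 5.5\% & (9.25, 9.25)\\
 & OBF & (11.40, 8.06) & 5.3\% & (11.57, 8.18)\\
\hline
\end{tabular}
\end{table}

With two looks, protection against every null law raises the critical values by about 1\% to 2\%. For the statistics covered by \eqref{eq:stat}, the approximate Pocock boundaries in Table 1 of \citet{Wang2025} exceed the sharp ones, so they are valid under every null law. Their approximate OBF boundaries, such as $(11.10,7.85)$ in SMART2, lie below the sharp ones and do not have this guarantee.

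Any unused error can be recovered at the final analysis. Fix $b$ with $\alpha^*(b)=\alpha$, and use $b_1,\dots,b_{M-1}$ as planned. At the last look, estimate all covariances by \eqref{eq:conv}. Let $\hat b_M$ be the smallest $x\le b_M$ for which the estimated crossing probability of $(b_1,\dots,b_{M-1},x)$ is at most $\alpha$, with $\hat b_M=b_M$ if there is none.

The true limiting crossing probability is continuous and nonincreasing in $x$. It equals one at $x=0$ and is at most $\alpha$ at $x=b_M$, by Theorem~\ref{thm:main}(i). Its estimate is uniformly consistent, so $\hat b_M$ approaches the set on which it equals $\alpha$. The test therefore has asymptotic level exactly $\alpha$ under every null law. All its interim boundaries, and an upper limit for the final one, appear in the protocol.

\section{Discussion}\label{sec5}

The initial randomization of a SMART contributes a Brownian motion indexed by the number of deaths. The later randomizations need not contribute any correlation between looks, and Theorem~\ref{thm:main} shows that this is exactly the worst case. The resulting boundaries cannot be lowered without further information about the null law. In the two-look designs of Table~\ref{tab}, the theorem also shows that the canonical approximation is never far wrong. With frequent looks there is no such assurance.

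The results have limits. They are asymptotic for each fixed null law, and we have not studied finite-sample behavior by simulation. The extremal laws were chosen to prove sharpness and are not meant as realistic clinical models. We compare all embedded DTRs, assume that entry and dropout are independent of treatment and outcome, and do not adjust for covariates. These restrictions are used in \eqref{eq:root}, but not in Theorem~\ref{thm:comp}.

For the LR statistic with a $7\times7$ inverse, we have shown that the chi-square calibration fails, but we have not found its worst-case error. Using five contrasts, or the TD statistic, brings that design within Theorem~\ref{thm:main}.

\end{document}
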